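# Mean-Field Failure of a Heterogeneous Interface between Two Elastic Blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the model of Batrouni, Hansen and Schmittbuhl, in which an elastic block of stiffness $\kappa$ is glued to a rigid one by $L\times L$ bonds of random strength. Earlier work was numerical and scaled $\kappa$ in proportion to $L$. We prove three results. (1) As soon as $\kappa^2\gg\ln L$, the burst distribution converges to that of the global load sharing fiber bundle, with exponent $5/2$ and the same amplitude. (2) The maximum load per bond tends to the global load sharing value $1/4$ if and only if $\kappa^2\gg\ln L$. For $\kappa\le L^{1/2-\delta}$ it falls short of $1/4$ by an amount of exact order $\min(1,\ln L/\kappa^2)$. (3) For $\kappa^2\gg\ln L$, the damage at the displacement instability is independent site percolation of explicit density, up to a vanishing fraction of the bonds. The reported cluster exponent $-1.6$ is therefore not asymptotic.

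## I. INTRODUCTION

The same glue may fail gradually between stiff blocks and abruptly between soft ones. The aim of this paper is to determine how stiff a block must be for a large glued interface to fail in mean-field fashion, and to describe that failure exactly.

The mean-field reference is the global load sharing fiber bundle of Peirce and Daniels [1,2]. For thresholds uniform on $[0,1]$ its strength is $1/4$ per fiber. Hemmer and Hansen found its burst distribution, which decays with exponent $5/2$ [3,4]. Many models interpolate between global and local load sharing [5,6]. In one of them, mean-field behavior was argued to require a load transfer range of order $L^{2/3}$ [7]. When load transfer is local, rare defects are expected to make the strength vanish logarithmically with size [8,9]. For elastic load transfer, Curtin proposed that failure starts from a critical cluster which itself behaves as a mean-field bundle [10].

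The elastic interface was addressed by Delaplace et al. [11]. The two-dimensional model treated here is due to Batrouni, Hansen and Schmittbuhl [12]. In simulations up to $L=128$ they found a burst exponent $2.6\pm0.1$, and a maximum load proportional to $L^2$ provided the elastic constant is scaled with $L$. They also found a cluster distribution with exponent $-1.6$, which they read as a hint of self organization. Stormo, Gjerden and Hansen [13] simulated the model up to $L=256$, with the ratio of elastic constant to $L$ as control parameter. They observed uncorrelated damage until localization sets in, and argued that the stiff system is not critical at failure. They extrapolated the strength to $0.25$ at a large value of the ratio and to $0.17$ at a small one. We know of no proofs for this model.

We show that the parameter controlling the strength is $\kappa^2/\ln L$ rather than $\kappa/L$. In particular, the limiting strength is $1/4$ at every fixed positive $\kappa/L$, and even for $\kappa=\ln L$.

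Section II describes the model and the method. In Section III A we derive the burst distribution, and in Section III B we prove matching bounds on the strength. Section III C identifies the maximum displacement and the damage there. We conclude in Section IV.

## II. MODEL

### A. Description of Model

The bonds sit on a periodic $L\times L$ lattice with $N=L^2$ sites. Their thresholds $t_i$ are independent and uniform on $[0,1]$. We put $K_i=1$ for an intact bond and $K_i=0$ for a broken one. At displacement $D$, the stretches $w_i$ and forces $f_i$ obey

$$f_i=K_iw_i,\qquad w=D-Gf. \tag{1}$$

A half space with elastic constant $e$ and Poisson ratio $\nu_P$ has a Green function with Fourier transform $1/(\kappa|k|)$, where $\kappa=e/[2(1-\nu_P^2)]$. We discretize it in Fourier space. For $k\ne0$ the eigenvalue of $G$ is $1/(\kappa\omega(k))$, where

$$\omega(k)=2\left[\sin^2(k_1/2)+\sin^2(k_2/2)\right]^{1/2}.$$

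For $k=0$ it is the overall compliance $\lambda>0$.

Ref. [12] instead averages the kernel over lattice cells, and there $\lambda$ is of order $L/\kappa$. Both choices discretize the same continuum problem. Ours obeys a maximum principle, and all theorems below refer to it.

We write $\langle u\rangle=N^{-1}\sum u_i$, $(u,v)=\sum u_iv_i$ and $\|u\|=\max|u_i|$. Vectors are multiplied site by site. Positive constants $c,C$ do not depend on $L$ or $\kappa$. Limits are taken in probability as $L\to\infty$, with $\kappa=\kappa(L)\ge1$, and "w.h.p." means with probability tending to one.

Let $\sigma=\langle f\rangle$ be the load per site, and let $\Lambda=(-\nabla^2)^{1/2}$ be the operator with symbol $\omega$. Then (1) reads

$$\kappa\Lambda w+f=\sigma,\qquad D=\langle w\rangle+\lambda\sigma. \tag{2}$$

As in Ref. [12], one repeatedly breaks the bond that reaches its threshold at the smallest load. This gives a characteristic $(\sigma_n,D_n)$, with maxima $\sigma_c$ and $D_c$. A *burst* consists of the bonds that fail at one value of a slowly increasing load. The final collapse is not counted as a burst.

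We need a few kernel estimates. Extend all fields periodically to $\mathbb Z^2$. The lattice heat kernel $q_s$ of $\exp(s\nabla^2)$ satisfies the standard bounds [14]

$$q_s(y)\le C\min\left(\frac1s,\frac s{|y|^4}\right),\qquad q_s(y)\ge \frac cs\quad(s\ge|y|^2\ge1),$$

$$\sum_y|y|^2q_s(y)=4s,\qquad \sum_y|q_s(y+z)-q_s(y)|\le \frac{C|z|}{\sqrt s}.$$

The semigroup $P_\tau=\exp(-\tau\kappa\Lambda)$ has kernel

$$P_\tau(y)=\frac{\kappa\tau}{2\sqrt\pi}\int_0^\infty q_s(y)\exp\left(-\frac{\kappa^2\tau^2}{4s}\right)s^{-3/2}\,ds .$$

Integrating the bounds on $q_s$ gives

$$(\Lambda u)_i=\sum_{y\neq0}J(y)(u_i-u_{i+y}),\qquad c|y|^{-3}\le J(y)\le C|y|^{-3}, \tag{3}$$

$$P_1(y)\ge \frac{c\kappa}{|y|^3}\quad(|y|\ge\kappa),\qquad \sum_{|y|\ge d}P_\tau(y)\le \frac{C\kappa\tau}{d}, \tag{4}$$

$$\sum_y|P_\tau(y+z)-P_\tau(y)|\le\frac{C|z|}{\kappa\tau}. \tag{5}$$

By (3), $\kappa\Lambda+K$ has negative off-diagonal entries and nonnegative row sums. Its inverse is therefore nonnegative as long as one bond is intact. It follows that $w\ge\sigma$, and that $w$ increases with $\sigma$ and with the broken set.

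Call a broken set *stable* at load $\sigma$ if some bond is intact and $w_i<t_i$ for all intact bonds. A procedure that breaks only bonds which have reached their thresholds, at loads up to $\sigma$, never leaves a stable set. The order of breaking is thus irrelevant, and $\sigma<\sigma_c$ exactly when a stable set exists at load $\sigma$.

### B. Analytical Method: Slow Release of Bursts

We use this freedom to make the evolution continuous. When bond $j$ breaks, its force is kept as a residual force $r_j=t_j$, so that

$$\kappa\Lambda w+f+r=\sigma. \tag{6}$$

If $r=0$, we raise $N\sigma$ at unit rate. Otherwise we hold $\sigma$ fixed and lower the oldest residual force at unit rate. We stop when the last bond breaks.

The stretches are then continuous and nondecreasing. The states with $r=0$ and the burst sizes are those of the original model. Summing (6) over sites gives

$$\sum_{i\ \mathrm{intact}}\dot w_i=1. \tag{7}$$

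Raising or lowering the threshold of an intact bond, while keeping it above $w_i$, does not change the history. Given the history, the intact thresholds are therefore independent and uniform on $(w_i,1)$. A similar exposure of thresholds is used for epidemics [15].

Fix $b\in[1/2,1)$. We take $b=4/5$ except in Section III C. Put

$$\xi_i=\frac{\mathbf 1\{t_i>b\}}{1-b}-1,\qquad m_i=\mathbb E[\xi_i\mid\text{history}].$$

The $\xi_i$ are independent, bounded and centered, and $m$ is a martingale. Explicitly, $1+m_i=\mathbf 1\{t_i>x_i\}/(1-x_i)$, where $x_i=\min(w_i,b)$. With $h(w)=w(1-w)$, this gives

$$\begin{aligned}&K_i=(1+m_i)(1-w_i),\quad f_i=(1+m_i)h(w_i)&&\text{if }w_i\le b,\\ &f_i\le K_i\le(1+m_i)(1-b)&&\text{if }w_i>b.\end{aligned}\tag{8}$$

For $b=4/5$ we have $-1\le m_i\le4$, and (8) implies

$$f\le(1+m)\left(\tfrac14-S\right),\qquad S_i=\min\left((w_i-\tfrac12)^2,\tfrac1{20}\right). \tag{9}$$

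The following lemma is a martingale version of the inequality of Ref. [16].

**Lemma 1.** *Let $V$ be a fixed positive semidefinite matrix. With probability at least $1-\exp(-u)$, at all times*

$$(m,Vm)\le C\left(\operatorname{tr}V+u\|V\|_{\rm op}\right).$$

*The same holds with $\xi$ in place of $m$.*

*Proof.* Let $g$ be a standard Gaussian vector. By Hoeffding's lemma,

$$\mathbb E\exp[\mu(\xi,V\xi)]=\mathbb E\exp[\sqrt{2\mu}\,(V^{1/2}g,\xi)]\le\mathbb E\exp[C\mu(g,Vg)].$$

For $\mu=1/(4C\|V\|_{\rm op})$, the right side is at most $\exp(2C\mu\operatorname{tr}V)$. By convexity, $\exp[\mu(m,Vm)]$ is a submartingale closed by $\exp[\mu(\xi,V\xi)]$. Doob's maximal inequality completes the proof. ∎

## III. RESULTS

The small parameter of the problem is

$$\varepsilon=\frac{\ln L}{\kappa^2}+\frac{\sqrt{\ln L}}{L}.$$

It tends to zero exactly when $\kappa^2/\ln L\to\infty$. Let $a=a(\sigma)\le1/2$ be the mean-field stretch, defined by $h(a)=\sigma$. We first show that every bond follows it until the load is within $O(\varepsilon)$ of $1/4$.

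**Proposition 1.** *There are constants $A,C_1,\varepsilon_0$ such that, if $\varepsilon\le\varepsilon_0$, the following holds with probability at least $1-1/L$. The process reaches a stable state at load $\sigma_0=(1-A^2\varepsilon)/4$. At all times until then,*

$$\|w-a\|\le\eta:=C_1\sqrt{\varepsilon\ln(1/\varepsilon)}.$$

*Proof. Step 1: the noise.* For $\sqrt\varepsilon\le\nu\le1$ put

$$R=(\kappa\Lambda+\nu)^{-1}=\int_0^\infty \exp(-\nu\tau)P_\tau\,d\tau,\qquad\rho=\nu R,\qquad Z=Rm.$$

The matrix $\rho$ is nonnegative with unit row sums. We claim that with probability at least $1-1/L$, at all times and for all such $\nu$,

$$\|\rho(Z^2)\|\le C_0^2\,\varepsilon,\qquad\|Z\|\le C_0\sqrt{\varepsilon\ln(1/\varepsilon)}. \tag{10}$$

We use $\omega(k)\ge c|k|$ and $1/(N\nu^2)\le\varepsilon/\ln L$.

At a site $z$, $\rho(Z^2)_z=(m,Vm)$ with $V=R\,\mathrm{diag}(\rho_{z\cdot})R$. Its trace is

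$$(R^2)_{00}=\frac1N\sum_k(\kappa\omega+\nu)^{-2}\le\frac1{N\nu^2}+\frac{C\ln L}{\kappa^2}\le C\varepsilon .$$

The matrix $V$ has the same spectrum as the nonnegative matrix $R^2\,\mathrm{diag}(\rho_{z\cdot})$. The row sums of the latter are $\nu(R^3)_{yz}\le\nu(R^3)_{00}$. Hence

$$\|V\|_{\rm op}\le\frac\nu N\sum_k(\kappa\omega+\nu)^{-3}\le\frac1{N\nu^2}+\frac C{\kappa^2}\le\frac{C\varepsilon}{\ln L}.$$

For the second bound in (10), split the integral defining $R$ at $\tau=\sqrt\varepsilon$. The first part contributes at most $4\sqrt\varepsilon$ to $|Z|$. Each row of the second part has squared Euclidean norm at most

$$\frac1{N\nu^2}+\frac C{\kappa^2}\int_0^\infty\frac{y\exp(-c\sqrt\varepsilon\,y)}{(y+\nu)^2}\,dy\le\frac{C\varepsilon\ln(1/\varepsilon)}{\ln L}.$$

Apply Lemma 1 with $u=7\ln L$ to $V$ and to the rank-one matrices formed from these rows. Do this for every site and for $\nu$ on a grid of mesh $L^{-3}$. The left sides of (10) are Lipschitz in $\nu$ with constant $C\nu^{-3}\le CL^{3/2}$, so (10) follows. We assume (10) from now on, with $\varepsilon_0$ so small that $\|Z\|\le1/8$.

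*Step 2: the deviation.* Let $\phi=w-a$ and $\nu=1-2a=\sqrt{1-4\sigma}$. Then $\nu\ge A\sqrt\varepsilon$ for $\sigma\le\sigma_0$, and $h(w)=\sigma+\nu\phi-\phi^2$. Put $H=\kappa\Lambda+\nu(1+m)$. As long as $\|w\|\le b$, Eqs. (6) and (8) and the identity $HZ=m+\nu mZ$ give

$$H(\phi+\sigma Z)=(1+m)\phi^2+\sigma\nu mZ-r. \tag{11}$$

The vector $g=1-\nu Z$ lies in $[7/8,9/8]$ and satisfies $Hg=\nu-\nu^2mZ\ge\nu/2$. Hence $H^{-1}\ge0$.

For $u\ge0$ and $v=Ru$ we have $Hv=u+\nu mv\ge u-\nu\|v\|$. Therefore $H(v+2\|v\|g)\ge u$, and

$$H^{-1}u\le4\|Ru\|=4\|\rho u\|/\nu.$$

Take $u=5\phi^2+\nu|Z|$ and write $U=\|\rho(\phi^2)\|^{1/2}$. Since $\rho|Z|\le C_0\sqrt\varepsilon$, Eq. (11) gives

$$\phi\le|Z|+20U^2/\nu+4C_0\sqrt\varepsilon. \tag{12}$$

When $r=0$, the same bound holds for $-\phi$.

*Step 3: continuity.* Choose $A=2000C_0$ and $C_1=6C_0$. Suppose that $U\le10C_0\sqrt\varepsilon$ and $\|w\|\le b$ up to the present time. Then (12) becomes $\phi\le|Z|+5C_0\sqrt\varepsilon$. By (10), the positive part of $\phi$ satisfies

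$$\|\rho(\phi_+^2)\|^{1/2}\le6C_0\sqrt\varepsilon,\qquad\|\phi_+\|\le\eta.$$

The negative part obeys the same bounds whenever $r=0$. It keeps them during a burst, because $a$ and $\rho$ are then fixed while $w$ increases.

Thus $U\le9C_0\sqrt\varepsilon$ and $\|w\|\le1/2+\eta<b$. Both quantities are continuous and start at zero, so these bounds persist up to $\sigma_0$. Finally, the last bond cannot break while $\|w\|\le b$, since that would give $m\equiv-1$ and $\|Z\|\ge1$. ∎

### A. Burst Distribution

Let $N_\Delta$ be the number of bursts of size $\Delta$. Define

$$\beta_\Delta(\theta)=\frac{(\theta\Delta)^{\Delta-1}\exp(-\theta\Delta)}{\Delta!},\qquad W(\theta)=\frac{1-\theta}{(1+\theta)^2},\qquad n_\Delta=\int_0^1W\beta_\Delta\,d\theta .$$

The sequence $n_\Delta$ is the Hemmer–Hansen distribution for uniform thresholds [3]. By Stirling's formula and Laplace's method, $n_\Delta\sim\Delta^{-5/2}/(4\sqrt{2\pi})$.

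**Theorem 1.** *Let $\kappa^2/\ln L\to\infty$. Then $N_\Delta/N\to n_\Delta$ for every fixed $\Delta$. If $\Delta\to\infty$ with $\Delta\,\varepsilon\ln(1/\varepsilon)\to0$, then*

$$\frac{\Delta^{3/2}}N\sum_{\Delta'\ge\Delta}N_{\Delta'}\to\frac1{6\sqrt{2\pi}}.$$

For $\kappa\le\sqrt L$, the power law therefore extends to sizes $\kappa^2/\ln L$, up to a logarithm of that number.

*Proof.* It suffices to show that, whenever $\eta^2\Delta\to0$, the number of bursts of size at least $\Delta$ is $(1+o(1))N\sum_{\Delta'\ge\Delta}n_{\Delta'}$.

*Step 1: one burst.* Failures occur with intensity $\sum_{\rm intact}\dot w_i/(1-w_i)$. By (7) and Proposition 1, up to load $\sigma_0$ this intensity lies between $1/(1-a+\eta)$ and $1/(1-a-\eta)$, whatever the geometry of the damage. Each failure adds a residual force whose release takes a time between $a-\eta$ and $a+\eta$.

A burst is thus the busy period of a queue. Should the bound of Proposition 1 fail, we continue artificially with intensity $1/(1-a)$ and release time $a$. This changes the process with probability at most $1/L$.

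Consider a queue with Poisson arrivals and constant service time, with $\theta$ arrivals per service on average. Its busy period serves $\Delta$ customers with probability $\beta_\Delta(\theta)$ [17]. Let $B_\Delta(\theta)$ be the probability that it serves at least $\Delta$, infinity included, and set $B_\Delta(\theta)=B_\Delta(0)$ for $\theta<0$.

Realize the failures by thinning a Poisson process. Given the past, a burst then reaches size $\Delta$ with probability between $B_\Delta(\theta-C\eta)$ and $B_\Delta(\theta+C\eta)$, where $\theta=a/(1-a)$.

*Step 2: bursts up to $\sigma_0$.* Bursts start at rate $(1+O(\eta))N\,d\sigma/(1-a)$, and $d\sigma/(1-a)=W(\theta)\,d\theta$. The load $\sigma_0$ corresponds to $\theta_0=1-O(\eta)$. The count of bursts of size at least $\Delta$ therefore has a compensator between

$$(1\pm C\eta)\,N\int_0^{\theta_0}W(\theta)B_\Delta(\theta\pm C\eta)\,d\theta. \tag{13}$$

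It differs from its compensator by a martingale whose variance is at most of the order of the mean count.

Since $\int_0^\infty\beta_\Delta\,d\theta=\Delta^{-2}$, we have $\int_0^1B_\Delta\,d\theta\le2/\Delta$. By monotonicity, $B_\Delta(\theta)\le4/\Delta$ for $\theta\le1/2$. For $x\ge0$ we have $\beta_\Delta(1+x)\le\beta_\Delta(1)$, and an infinite busy period has probability at most $2x$. Hence $B_\Delta(1+x)\le C(\Delta^{-1/2}+x)$.

Now shift the variable in (13). The weight $W$ is Lipschitz and vanishes at $\theta=1$. The integral therefore differs from $\int_0^1WB_\Delta\,d\theta=\sum_{\Delta'\ge\Delta}n_{\Delta'}$ by at most

$$C\eta/\Delta+C\eta^2(\Delta^{-1/2}+\eta)=o(\Delta^{-3/2}).$$

Since $\Delta\le L$, the mean count diverges, and the martingale is negligible.

*Step 3: later bursts.* Lemma 1 gives $|\langle m\rangle|\le C\sqrt{\ln L}/L$ at all times, w.h.p. Averaging (9) in any state with $r=0$ yields

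$$\sigma+\langle(1+m)S\rangle\le\tfrac14+C\sqrt{\ln L}/L. \tag{14}$$

For $\sigma\ge\sigma_0$ this gives $\langle(1+m)S\rangle\le C\varepsilon$. By (8), $|K-(1+m)/2|\le C(1+m)\sqrt S$. The Cauchy–Schwarz inequality then shows that $\langle K\rangle=1/2+O(\sqrt\varepsilon)$ in all these states.

So at most $CN\sqrt\varepsilon$ bonds fail between $\sigma_0$ and the collapse. They form at most $CN\sqrt\varepsilon/\Delta=o(N\Delta^{-3/2})$ bursts of size at least $\Delta$. ∎

### B. Strength Scaling

**Theorem 2.** *The following hold.*

*(a) W.h.p., $\ \frac14-C\varepsilon\le\sigma_c\le\frac14+C\sqrt{\ln L}/L$.*

*(b) Fix $0<\delta<1/2$. There is $c_\delta>0$ such that, if $\kappa\le L^{1/2-\delta}$, then w.h.p.*

$$c_\delta\min\left(1,\frac{\ln L}{\kappa^2}\right)\le\frac14-\sigma_c\le C\min\left(1,\frac{\ln L}{\kappa^2}\right).$$

*(c) If $\kappa^2/\ln L\to0$, then $\sigma_c\to0$.*

*In particular, $\sigma_c\to1/4$ if and only if $\kappa^2/\ln L\to\infty$.*

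Part (a) follows from Proposition 1 and (14). Its lower bound is trivial for $\varepsilon>\varepsilon_0$. It also gives the right inequality in (b). For the rest we must show that a local weakness brings down the whole interface. The first step is deterministic.

**Lemma 2.** *For each $\sigma_1>0$ there is $M\ge1$, independent of $L$ and $\kappa$, such that in every stable state at load $\sigma\ge\sigma_1$:*

*(i) no disc of radius $M\kappa$ centered at a site is entirely broken;*

*(ii) $\|w\|\le M$;*

*(iii) second differences of $w$ along a row are at most $C/\kappa$ in absolute value.*

*Proof.* In a stable state $0\le f\le1$ and $|\sigma-f|\le1$. By (2),

$$w=P_\tau w+\int_0^\tau P_s(\sigma-f)\,ds. \tag{15}$$

(i) Let $y$ be an intact site nearest to a given site $z$, and let $d_0=|y-z|$. Consider a site $j$ at depth $d=d_0-|j-z|>0$ in the broken disc. By (15) and (4), $w_j\ge\sigma\tau-C\kappa\tau^2/d$. Optimizing over $\tau$ gives $w_j\ge c\sigma^2d/\kappa$.

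Take the cone with apex $y$, axis toward $z$ and half-angle $\pi/6$. Its sites with $|j-y|\le d_0/2$ have depth at least $|j-y|/2$. Summing over those with $|j-y|\ge\kappa$, we get from (15) and (4)

$$2\ge w_y+1\ge(P_1w)_y\ge c\sigma^2\sum_j|j-y|^{-2}\ge \sigma^2\left(c\ln\frac{d_0}\kappa-C\right).$$

Hence $d_0/\kappa$ is bounded in terms of $\sigma_1$.

(ii) Let $w_z=\|w\|$. By (15) and (5),

$$w_j\ge w_z-2\tau-Cw_z|j-z|/(\kappa\tau).$$

With $\tau=w_z/8$, this gives $w_j\ge w_z/2$ for $|j-z|\le c\kappa w_z$. If $w_z>2$, this whole disc is broken, so (i) bounds $w_z$.

(iii) Let $\tau\to\infty$ in (15), so that the first term becomes a constant. By (5) and $P_s=P_{s/2}^2$, the second difference of the kernel $P_s$ has $\ell^1$ norm at most $C\min(1,(\kappa s)^{-2})$. The integral of this over $s$ is $C/\kappa$. ∎

*Proof of Theorem 2(b) and (c).* Fix $\sigma_1>0$, and suppose first that $\kappa^2\le c_1\ln L$, with $c_1=c_1(\sigma_1)$ small. A disc of radius $M\kappa$ has all its thresholds below $\sigma_1$ with probability at least $1/L$. There are at least $cL^2/\ln L$ disjoint discs, so w.h.p. one of them has this property. Since $w\ge\sigma$, that disc is broken at load $\sigma_1$. Lemma 2(i) then gives $\sigma_c\le\sigma_1$.

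This proves (c). With $\sigma_1=1/5$, it also proves (b) for $\kappa^2\le c_1\ln L$.

Now let $\kappa^2>c_1\ln L$. We test (2) against a weight centered on a weak region, in the manner of Kaplan's argument for blow-up [18]. With a small constant $\alpha$ to be chosen, put

$$\ell=\frac{\kappa^2}{\alpha\sqrt{\ln L}}.$$

Then $\ell\to\infty$, and $\ell\le L^{1-2\delta}$ for large $L$.

*Step 1: the weight.* Let $\psi^z$ be the periodization of $(1+|i-z|^2/\ell^2)^{-3/2}$, normalized to sum to one. It is at most $C/\ell^2$ everywhere, and at least $c/\ell^2$ within distance $\ell$ of $z$. Each row has weight at most $C/\ell$. Moreover,

$$\psi^z_i\le C(1+|i-j|)^3\psi^z_j,\qquad|\Lambda\psi^z|\le C\psi^z/\ell. \tag{16}$$

It is enough to check (16) before periodization, with $z=0$. The first bound is then immediate. For the second, write

$$(\Lambda\psi)_i=\tfrac12\sum_y J(y)(2\psi_i-\psi_{i+y}-\psi_{i-y}).$$

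Use Taylor's formula for $|y|\le(\ell+|i|)/2$. For larger $|y|$, use (3) and $\sum\psi=1$.

*Step 2: a weak region.* Number the columns $0,\dots,L-1$. On even columns let $\zeta_i=\mathbf 1\{t_i\le1/5\}-1/5$, and on odd columns let $\zeta_i=0$. Put $T_z=(\psi^z,\zeta)$. We claim that w.h.p.

$$\max_zT_z\ge c_3\sqrt{\ln L}/\ell, \tag{17}$$

where $c_3$ depends only on $\delta$.

Let $\mu=c_2\ell\sqrt{\ln L}$ and $Y_z=\exp(\mu T_z)/\mathbb E\exp(\mu T_z)$. The logarithmic moment generating function of $\zeta_i$ has second derivative at most $1/4$. Hence

$$\mathbb EY_zY_{z'}\le\exp[\mu^2(\psi^z,\psi^{z'})/4].$$

For small $c_2=c_2(\delta)$ the exponent is at most $\delta\ln L$. The average of $(\psi^z,\psi^{z'})$ over $z'$ is $1/N$. Therefore $\operatorname{Var}\langle Y\rangle\le L^\delta\mu^2/N\to0$, and w.h.p. some $Y_z$ is at least $1/2$.

For small $\alpha$ we have $\mu\|\psi^z\|\le Cc_2\alpha/c_1\le1$. Then $\ln\mathbb E\exp(\mu T_z)\ge c\mu^2/\ell^2$, and (17) follows.

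Let $z$ be a maximizer, chosen as a function of $\zeta$, and write $\psi=\psi^z$. Run the process up to a fixed load $\sigma\ge1/5$, or to collapse if that comes first. Given $\zeta$, the variable $\mathbb E[(\psi,\xi)\mid\text{history},\zeta]$ has mean $-\frac54T_z$ and variance at most $C/\ell^2$.

If the run ends in a stable state, then $w\ge1/5$. The history then determines $\zeta$, and this variable equals $(\psi,m)$. By Chebyshev's inequality, w.h.p. either the interface has collapsed or

$$(\psi,m)\le-c_3\sqrt{\ln L}/\ell. \tag{18}$$

We assume the second alternative.

*Step 3: strong bonds.* Let $\Omega$ be the set of sites in odd columns with $t_i>4/5$. It is independent of $z$. Put $\phi=w-1/2$ and $\Gamma^2=\sum_{j\in\Omega}\psi_j\phi_j^2$. On $\Omega$ we have $1+m\ge1$, and Lemma 2(ii) gives $S\ge c\phi^2$. Thus

$$(\psi,(1+m)S)\ge c\Gamma^2. \tag{19}$$

Let $i^-$ and $i^+$ be the nearest sites of $\Omega$ strictly to the left and right of $i$ in its row, and let $d_i$ be their distance. W.h.p. every row meets $\Omega$; in a row that does not, set $d_i=2L$.

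The $d_i$ have exponential tails, different rows are independent, and each row has weight at most $C/\ell$. So $\sum\psi_id_i^8$ has bounded mean and variance $O(1/\ell)$. It is therefore at most $C$ w.h.p.

By Lemma 2(iii) and linear interpolation,

$$|\phi_i|\le|\phi_{i^-}|+|\phi_{i^+}|+Cd_i^2/\kappa.$$

A site $j\in\Omega$ equals $i^-$ or $i^+$ for at most $d_j$ sites $i$, all within distance $d_j$. Using (16) and then the Cauchy–Schwarz inequality,

$$(\psi,|\phi|)\le C\sum_{j\in\Omega}d_j^4\psi_j|\phi_j|+\frac C\kappa\le C\Gamma+\frac C\kappa. \tag{20}$$

*Step 4: the balance.* Pair (2) with $\psi$ and use (9):

$$\tfrac14-\sigma\ge-\tfrac14(\psi,m)+(\psi,(1+m)S)-\kappa(\Lambda\psi,\phi).$$

Insert (16) and (18)–(20), and minimize over $\Gamma$:

$$\frac14-\sigma\ge\frac{c_3\sqrt{\ln L}}{4\ell}+c\Gamma^2-\frac{C\kappa}\ell\Gamma-\frac C\ell\ge\left(\frac{c_3\alpha}4-C\alpha^2-o(1)\right)\frac{\ln L}{\kappa^2}.$$

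The constants $C$ do not depend on $\alpha$. For small $\alpha$, the bracket exceeds $c_3\alpha/8$, and the load

$$\sigma=\frac14-\frac{c_3\alpha}{10}\,\frac{\ln L}{\kappa^2}$$

is at least $1/5$. At this load the inequality is false, so w.h.p. the interface has collapsed. This proves (b).

The final statement of the theorem follows from (a), and from (b) applied along any subsequence on which $\kappa^2/\ln L$ is bounded. ∎

### C. Spatial Damage Distribution at Failure

Ref. [12] measures clusters at the maximum displacement $D_c$, where the compliance $\lambda$ matters. Let $J_{ij}$ be the periodization of the kernel in (3). We assume that, for a fixed $\gamma>1$,

$$\lambda\kappa NJ_{ij}\ge\gamma\qquad(i\ne j). \tag{21}$$

By (3), this holds once $\lambda\kappa/L$ exceeds a constant, and it implies $\lambda\kappa\ge cL$. Define

$$p=\frac12\left(1+\frac1\lambda\right),\qquad D_*=\lambda p^2=\frac{(1+\lambda)^2}{4\lambda}.$$

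**Theorem 3.** *Assume (21), $\kappa^2/\ln L\to\infty$ and $\lambda\to\lambda_\infty\in(1,\infty]$. Then $D_c/D_*\to1$. The broken set at $D_c$ differs from $\{i:t_i\le p\}$ in $o(N)$ sites. For every $s$, the number per site of broken clusters of area $s$ converges to its value in independent site percolation of density $(1+1/\lambda_\infty)/2$.*

*Proof.* We have $G^{-1}u=\kappa\Lambda u+\langle u\rangle/\lambda$, and (1) reads $(G^{-1}+K)w=D/\lambda$. By (21), $G^{-1}$ has negative off-diagonal entries. The maximum principle, the slow release, Eq. (8) and Lemma 1 therefore carry over to a process driven by $D$.

By (21) again, $\Lambda'u=\kappa\Lambda u-(\gamma/\lambda)(u-\langle u\rangle)$ has nonpositive off-diagonal entries and zero row sums. Checking on constants and on vectors of mean zero shows that

$$Gu=(\Lambda'+\gamma/\lambda)^{-1}u+\lambda(1-1/\gamma)\langle u\rangle.$$

Hence $G_{ij}\ge c\lambda/N$.

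*Step 1: a stable set.* Break exactly the bonds with $t_i\le p$. Put

$$Z=(\kappa\Lambda+1-p)^{-1}(K-1+p).$$

The proof of (10), applied to $\xi$ with $b=p$, gives $\|Z\|\to0$. Since $1-p+1/\lambda=p$,

$$(G^{-1}+K)(1-Z)=p-(K-1+p)Z-\langle Z\rangle/\lambda\ge p-o(1).$$

By the maximum principle, $w\le(1+o(1))D/(\lambda p)=(1+o(1))\,pD/D_*$. All intact thresholds exceed $p$, so this set is stable up to $D=(1-o(1))D_*$. Thus $D_c\ge(1-o(1))D_*$.

*Step 2: all stable states of the process.* Take $1-b=(1-p)^2/2$ in (8). We use the identity

$$h(w)=(D_*-w)/\lambda-(w-p)^2.$$

Let $v=\max_i(D_*-w_i)/\lambda$. Some bond is intact and has $w_i\le1$, so $(1-p)^2\le v\le1$. Both cases of (8) then give

$$f\le(1+m)(v-S'/2),\qquad S'_i=(x_i-p)^2.$$

At the site $i$ attaining $v$, Eq. (1) says $\lambda v=D_*-D+(Gf)_i$. Insert the bound on $f$, and use $G1=\lambda$ and $G_{ij}\ge c\lambda/N$:

$$\frac{D-D_*}\lambda+c\langle(1+m)S'\rangle\le\frac{\|Gm\|}\lambda. \tag{22}$$

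A row of $G/\lambda$ has squared Euclidean norm at most $1/N+C\ln L/(\lambda\kappa)^2\le C\ln L/N$. By Lemma 1, w.h.p. the right side of (22) is at most $C\ln L/L$ at all times.

Since $D_*/\lambda\ge1/4$, Step 1 and (22) give $D_c/D_*\to1$. They also give $\langle(1+m)S'\rangle\to0$ at $D_c$.

*Step 3: the damage.* Intact bonds have $1+m_i\ge1$. So all but $o(N)$ of them satisfy $t_i>x_i\ge p-o(1)$. By (8),

$$|K-(1-p)(1+m)|\le C(1+m)\sqrt{S'},$$

so $\langle K\rangle=1-p+o(1)$. The intact set is thus almost contained in $\{t_i>p\}$ and has almost the same size. The two sets differ in $o(N)$ sites.

Changing one site alters the number of clusters of area $s$ by at most five. The last claim follows from the law of large numbers for percolation. ∎

The site percolation threshold of the square lattice is at least $0.556$ [19]. Below the threshold, cluster densities decay exponentially with area [20]. The limiting distribution therefore decays exponentially whenever $\lambda_\infty\ge9$. This includes the whole range $\sqrt{\ln L}\ll\kappa\ll L$, where $\lambda_\infty=\infty$.

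The damage is critical for only one value of $\lambda_\infty$, so criticality has to be tuned. For no value can the limiting densities decay as $s^{-1.6}$, since their first moment is at most one.

For orientation, the kernel of Ref. [12] with $L=128$ and $e=10$ sums over the sample to $\lambda\approx14(1-\nu_P^2)$. This gives $p\approx0.54$, not far below the numerical threshold $0.593$. The measured exponent may well be an effective slope caused by this proximity, although a limit theorem cannot establish that at $L=128$.

## IV. CONCLUSION

We have analyzed the failure of an interface between an elastic block and a rigid one by releasing each burst continuously. This turns the disorder into a martingale and the bursts into busy periods of a queue.

Our main results are as follows. (1) The Hemmer–Hansen burst law holds for all $\kappa\gg\sqrt{\ln L}$, far below the stiffness $\kappa\propto L$ considered before. (2) The same condition is necessary and sufficient for the maximum load to be asymptotic to $L^2/4$. For $\sqrt{\ln L}\le\kappa\le L^{1/2-\delta}$, the deficit per bond is of exact order $\ln L/\kappa^2$. (3) Under the assumptions of Theorem 3, the maximum displacement is asymptotic to $(1+\lambda)^2/(4\lambda)$. The damage there is ordinary percolation, with no self organization.

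Several questions remain open. We have not determined the constant in the strength deficit, nor the burst distribution when $\kappa^2$ is comparable to $\ln L$ or smaller. We expect the burst cutoff to be of order $\kappa^2/\ln L$ in the range of result (2), but have not proved it. It would also be of interest to extend the proofs to the cell-averaged kernel, for which we have no maximum principle, and to correlated thresholds.
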